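\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\1}{{\bf 1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\Alg}{{\rm Alg}\,}
\newcommand{\Tr}{{\rm Tr}\,}
\renewcommand{\Re}{{\rm Re}\,}
\newcommand{\ie}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Tc}{{\mathcal T}}
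\newcommand{\Uc}{{\mathcal U}}
\newcommand{\Bg}{{\mathfrak B}}
\newcommand{\Ig}{{\mathfrak I}}
\newcommand{\Sg}{{\mathfrak S}}
\newcommand{\ag}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak f}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\kg}{{\mathfrak k}}
\newcommand{\mg}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\pg}{{\mathfrak p}}
\newcommand{\qg}{{\mathfrak q}}
\newcommand{\sg}{{\mathfrak s}}

\title[Existence and classification of Iwasawa decompositions]
{Existence and classification of Iwasawa decompositions for the classical Banach-Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which classical Banach-Lie groups associated with an arbitrary norm ideal have Iwasawa decompositions. The skew-adjoint part of the Lie algebra is complemented by a closed subalgebra if and only if the ideal has nontrivial Boyd indices or the real rank is finite. In that case every maximal flag gives a global decomposition, and for ideals of compact operators we describe all the complementary subalgebras. In particular, in infinite real rank de la Harpe's conjecture fails for the trace class and for the compact operators, however the factor $AN$ is chosen.
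\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper answers two questions about the classical Banach-Lie groups of operators: when they have an Iwasawa decomposition, and what such a decomposition can look like. These groups were introduced by de la Harpe for the Schatten ideals $\Sg_p$, $1\le p\le\infty$, together with the conjecture that their connected $\1$-components have Iwasawa decompositions (see \cite[II.8.4]{Ha72} and the account in \cite[Section 3]{Be09}).

The principal positive result is due to Belti\c t\u a \cite{Be09}. It covers the ideals defined by mononormalizing symmetric norming functions with nontrivial Boyd indices, hence $\Sg_p$ for $1<p<\infty$. The flags used there come from eigenspaces of suitable compact self-adjoint operators, and the indefinite forms have balanced signature. For the same ideals, the factorization of the general linear group along any maximal nest is recorded in \cite{Be11} and rests on \cite{GK70} and \cite{Er72}. Related questions are treated in \cite{Wo12} for direct limit groups and in \cite{Du13} for symmetric spaces of finite rank. In finite dimensions, the groups acting transitively on a noncompact symmetric space can be described by means of \cite{Mo61}; see \cite[Section 4]{SS25}.

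On the negative side, \cite[Section 1]{Be09} shows that for the group of all invertible operators and the flag of an orthonormal basis, the map $K\times A\times N\to G$ is bijective but is not a diffeomorphism. The reason is the unboundedness of triangular truncation, which is also a known obstacle for the trace class in the theory of Banach Poisson-Lie groups \cite{Tu20}. Such arguments rule out one prescribed triangular subalgebra. They do not say whether a different subalgebra could take its place, nor whether a set-theoretic factorization survives for $\Sg_1$ or $\Sg_\infty$.

\subsection*{The main results}
Let $\Ig$ be any norm ideal, separable or not. We allow the ideal $\Bg$ of all bounded operators. Let $G$ be the connected $\1$-component of a real or complex classical group associated with $\Ig$, let $K$ be its unitary subgroup, and let $\g$ and $\kg$ be their Lie algebras. A maximal flag determines subalgebras $\mg$, $\ag$, $\n$ of $\g$ and connected subgroups $A$, $N$ of $G$. The definitions are given in Section~\ref{Sclass}.

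\begin{theorem}\label{main}
The following assertions are equivalent.
\begin{itemize}
\item[(i)] We have $\g=\kg\dotplus\sg$ for some closed real subalgebra $\sg$.
\item[(ii)] We have $\g=\kg\dotplus\ag\dotplus\n$ for some maximal flag.
\item[(iii)] For every maximal flag we have $\g=\kg\dotplus\ag\dotplus\n$, and the multiplication map $K\times A\times N\to G$ is a diffeomorphism.
\item[(iv)] The Boyd indices of $\Ig$ are nontrivial, or the real rank of $\g$ is finite.
\end{itemize}
If $\Ig\ne\Bg$, they are also equivalent to the following one.
\begin{itemize}
\item[(v)] For some maximal flag, every element of $G$ is the product of an element of $K$ and an element of $G$ that leaves the flag invariant.
\end{itemize}
\end{theorem}

Denote by $\Ig^{(0)}$ the closure in $\Ig$ of the finite-rank operators.

\begin{theorem}\label{classif}
Assume that $\Ig\neq\Bg$ and that {\rm(iv)} holds. The closed real subalgebras $\sg$ with $\g=\kg\dotplus\sg$ are precisely the graphs
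$$\sg=\{y+\phi(y)\mid y\in\ag\dotplus\n\},$$
where $\mg,\ag,\n$ come from a maximal flag and $\phi\colon\ag\dotplus\n\to\mg$ is a bounded linear map that has commutative range and vanishes on $\n\cap\Ig^{(0)}$. In particular, if $\Ig$ is separable then $\sg=\{a+\phi(a)\mid a\in\ag\}\dotplus\n$.
\end{theorem}

Thus de la Harpe's conjecture holds exactly when $1<p<\infty$ or the real rank is finite. In the remaining cases there is no substitute for $\ag\dotplus\n$, and even the set-theoretic equality $G=KAN$ fails. The positive part includes nonseparable ideals such as the weak Schatten ideals $\Sg_{p,\infty}$ with $1<p<\infty$, all signatures, and continuous flags. We do not classify the complements in the one remaining case where they exist, namely $\Ig=\Bg$ and finite real rank.

The implication (iv)$\Rightarrow$(iii) uses known facts on triangular integrals and interpolation (\cite{GK70}, \cite{Er78}, \cite{Bo69}, \cite{Ar78}). The link between Boyd indices and triangular truncation on separable ideals is due to Arazy \cite{Ar78}. The main work lies in (i)$\Rightarrow$(iv), where no flag is given in advance. For ideals of compact operators we produce one by means of the invariant subspace theorem of Shulman and Turovskii \cite{ST00}. For $\Bg$ we degenerate elements of $\sg$ to nilpotent matrices, in the spirit of the asymptotic cones of adjoint orbits \cite{BK79}. Some auxiliary facts are collected in Appendix~\ref{App}.

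\section{From local to global decompositions}

In this section we show that a decomposition of the Lie algebra integrates automatically.

\begin{definition}
Let $\kg$ be a closed subalgebra of a real Banach-Lie algebra $\g$. An \emph{Iwasawa complement} to $\kg$ is a closed subalgebra $\sg$ such that $\g=\kg\dotplus\sg$.
\end{definition}

\begin{proposition}\label{global}
Let $G$ be a connected Banach-Lie group and $K$ a Banach-Lie subgroup. Assume that ${\rm Ad}(K)$ acts isometrically on $\g$ and that $K\backslash G$ is simply connected. Let $\sg$ be an Iwasawa complement to $\kg$, and let $S$ be the corresponding connected subgroup with its own Lie group structure. Then the multiplication map $K\times S\to G$ is a diffeomorphism.

If moreover $\sg=\ag\dotplus\n$, where $\ag$ is a closed subalgebra and $\n$ a closed ideal of $\sg$, then the corresponding connected subgroups $A$ and $N$ are simply connected and $S=A\ltimes N$.
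\end{proposition}

\begin{proof}
The multiplication map is a local diffeomorphism at $(\1,\1)$, hence everywhere by equivariance. So $KS$ contains the image $U$ of a small ball about $0\in\g$ under the exponential map. Since $K$ normalizes $U$, we get $UKS=KUS\subseteq KS$. The symmetric neighborhood $U$ generates $G$, and therefore $KS=G$.

The map $S\to K\backslash G$ is now a surjective local diffeomorphism whose fibers are the cosets of the discrete subgroup $S\cap K$. It is thus a covering, and hence a diffeomorphism. So $S\cap K=\{\1\}$, which proves the first assertion. Also, $S$ is simply connected, so it is isomorphic to the semidirect product of the simply connected groups with Lie algebras $\ag$ and $\n$.
\end{proof}

\section{Classical Banach-Lie groups and their flags}\label{Sclass}

Here we describe the classical groups in a form that allows us to treat all the types at once.

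\begin{notation}
Let $\Hc$ be a separable Hilbert space over $\K\in\{\R,\C,{\mathbb H}\}$. We view it as a real Hilbert space with scalar product $(\cdot\mid\cdot)$, on which $\K$ acts as an algebra of operators. Traces are real traces, and spectra refer to $\Hc_\C=\Hc\otimes_\R\C$. By $\Bc(\Hc)$ we mean the bounded $\K$-linear operators. Unless otherwise stated, subspaces are closed and $\K$-linear, and projections are the orthogonal projections onto them. We write $\Re x=(x+x^*)/2$. For $u,v\in\Hc$ put
$$\theta_{u,v}=\sum_e(\cdot\mid ev)\,eu\in\Bc(\Hc),$$
where $e$ runs through an orthonormal basis of $\K$ over $\R$.

A \emph{norm ideal} $\Ig$ is a nonzero two-sided ideal of operators on the real separable infinite-dimensional Hilbert space, with a complete norm such that $\|x\|\le\|x\|_\Ig$ and $\|axb\|_\Ig\le\|a\|\,\|x\|_\Ig\|b\|$. Either $\Ig=\Bg$, where we use the operator norm, or $\Ig$ consists of compact operators and is determined by singular numbers. A change of scalars only repeats singular numbers, so these are the same ideals as in the complex setting.
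\end{notation}

\begin{definition}
The classical Lie algebra of \emph{linear type} is $\g=\Ig\cap\Bc(\Hc)$, and its group $\mathbf G$ consists of the invertible operators in $\1+\g$. In this type every subspace is called \emph{isotropic}, and we put $\Pi(x)=x$.

For the \emph{form type} we fix a real-linear orthogonal operator $J$ with $J^2=\pm\1$ and $J\K J^{-1}=\K$. We put $x^\dagger=Jx^*J^{-1}$ and $\Pi(x)=x-x^\dagger$, and define
$$\g=\{x\in\Ig\cap\Bc(\Hc)\mid x^\dagger=-x\},\qquad
\mathbf G=\{g\in(\1+\Ig)\cap\Bc(\Hc)\mid g^\dagger=g^{-1}\}.$$
A subspace $W$, or the projection onto it, is \emph{isotropic} if $JW\perp W$.

In both types, $\kg$ and $\pg$ are the skew-adjoint and self-adjoint parts of $\g$. The unitary subgroup of $\mathbf G$ is $\mathbf K$, the connected $\1$-component of $\mathbf G$ is $G$, and $K=\mathbf K\cap G$. The \emph{real rank} is the supremum of the dimensions of the isotropic subspaces.
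\end{definition}

\begin{remark}
This covers the ten families of \cite[Section 3]{Be09}. The types A, AI, AII are the linear ones. For B and C take $\K=\C$ and let $J$ be a conjugation or an anti-conjugation. For CI take $\K=\R$ and $J^2=-\1$. For BII let $\K={\mathbb H}$ be generated by $\ie$ and an anti-conjugation, and let $J$ be a conjugation commuting with the latter. For AIII, BI, CII take $\K=\C,\R,{\mathbb H}$ and $J=\pm\1$ on $\Hc_\pm$, where $\Hc=\Hc_+\oplus\Hc_-$. In these last three families the real rank is $\min\dim\Hc_\pm$. In the others it is infinite whenever $\dim\Hc=\infty$.

Polar decomposition gives diffeomorphisms $\mathbf K\times\pg\to\mathbf G$ and $K\times\pg\to G$ (see \cite{Ha72}, \cite{Ne02}). Hence Proposition~\ref{global} applies to $G$ and $K$.
\end{remark}

For a subspace $V$, assumed $J$-invariant in the form type, let $\g(V)$, $\kg(V)$, $\pg(V)$ be the parts of $\g$, $\kg$, $\pg$ supported on $V$. Then $\pg(V)\ne0$ if and only if $V$ contains a nonzero isotropic subspace. Indeed, $\Pi(P)\in\pg$ for each isotropic projection $P$ of finite rank, and the spectral subspace of $h\in\pg$ for $(0,\infty)$ is isotropic.

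\subsection*{Flags}
A \emph{nest} $\Nc$ is a totally ordered set of projections that contains $0,\1$ and is closed under suprema and infima. Its \emph{atoms} are the differences of consecutive members. The operators in $\Bc(\Hc)$ that leave its members invariant form the algebra $\Alg\Nc$. For an atom $E$, the map $x\mapsto ExE$ is multiplicative on $\Alg\Nc$.

\begin{definition}
In the linear type, a \emph{flag} is any nest, and we put $P_+=\1$, $E_0=0$. In the form type, a flag is a nest stable under $P\mapsto P^\circ:=\1-P^\dagger$. For each member $P$, either $P$ or $P^\circ$ is then isotropic. We denote by $P_+$ the largest isotropic member and put $E_0=P_+^\circ-P_+$, which is zero or an atom.

A flag is \emph{maximal} if all its atoms other than $E_0$ have dimension one over $\K$ and $\pg(E_0\Hc)=0$. For a flag $\Nc$ we define
\begin{align*}
\qg&=\g\cap\Alg\Nc, &
\ag&=\Bigl\{x\in\g\Bigm| x=\sum_{E\text{ atom}}\alpha_EE,\ \alpha_E\in\R\Bigr\},\\
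\mg&=\kg\cap\qg, &
\n&=\{x\in\qg\mid ExE=0\text{ for every atom }E\}.
\end{align*}
\end{definition}

The elements of $\mg$ commute with $\Nc$, we have $[\ag,\ag+\mg]=0$, and $\n$ is an ideal of $\qg$. An element of $\g$ leaves $P$ invariant if and only if it leaves $P^\circ$ invariant. Every maximal chain of isotropic subspaces generates a maximal flag. A maximal flag is finite if and only if the real rank is finite, because isotropic subspaces meet $E_0\Hc$ trivially. The decompositions in \cite{Be09} arise from flags generated by eigenprojections.

\subsection*{Uniform transversality}
In the rest of this section $\sg$ is an Iwasawa complement to $\kg$. Thus $\Re\colon\sg\to\pg$ is an isomorphism of Banach spaces.

\begin{lemma}\label{transv}
For each $g\in\mathbf G$ the subalgebra $g\sg g^{-1}$ is an Iwasawa complement. There is a constant $C$ such that
\begin{equation}\label{star}
(\forall x\in\sg)\ (\forall g\in\mathbf G)\qquad
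\|gxg^{-1}\|_\Ig\le C\,\|\Re(gxg^{-1})\|_\Ig.
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{global} we have $\mathbf G=\mathbf KS$. So $g\sg g^{-1}=k\sg k^{-1}$ for some $k\in\mathbf K$, and we can take for $C$ the norm of the inverse of $\Re|_\sg$.
\end{proof}

\begin{lemma}\label{mean}
Assume that $\Ig=\Bg$ or $\dim\Hc<\infty$. Let $\Gamma$ be a group of invertible elements of $\Bc(\Hc)$ and $\omega\colon\Gamma\to(0,\infty)$ a function. In the form type, assume that $\Gamma^\dagger=\Gamma$ and $\omega(\gamma^\dagger)=\omega(\gamma)$. If some positive invertible $b\in\Bc(\Hc)$ satisfies $\gamma^*b\gamma\le\omega(\gamma)b$ for all $\gamma\in\Gamma$, then there is $g\in G$ with $\|g\gamma g^{-1}\|^2\le\omega(\gamma)$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
In the linear type take $g=b^{1/2}$. In the form type, applying $\dagger$ and inverting shows that $b'=(b^\dagger)^{-1}$ satisfies the same inequalities as $b$. Let $c$ be the geometric mean of $b$ and $b'$ \cite{PW75}. This mean is symmetric, monotone and homogeneous, and it commutes with congruences and inversion. Hence $c$ satisfies those inequalities too, and $c^\dagger=c^{-1}$. Take $g=c^{1/2}\in\exp\pg$.
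\end{proof}

The next proof uses a variant of Rota's renorming \cite{Ro60}.

\begin{lemma}\label{imag}
Let $x\in\sg$ with $\sigma(x)\subseteq\ie\R$. If $\Ig=\Bg$, or if $x$ has finite rank, then $x$ is quasinilpotent.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. The positive invertible operator $b=\int_\R\ee^{-2\varepsilon|t|}\ee^{tx^*}\ee^{tx}\,dt$ satisfies $\ee^{sx^*}b\,\ee^{sx}\le\ee^{2\varepsilon|s|}b$ for all $s\in\R$. We apply Lemma~\ref{mean} to $\Gamma=\ee^{\R x}$. In the finite-rank case we do so on a fixed finite-dimensional $V$ with $x\in\g(V)$. We get $g\in G$ with $\|g\ee^{sx}g^{-1}\|\le\ee^{\varepsilon|s|}$, whence $\|\Re(gxg^{-1})\|\le\varepsilon$. By \eqref{star}, the spectral radius of $x$ is at most $C'\varepsilon$, with $C'$ independent of $\varepsilon$.
\end{proof}

\section{Iwasawa decompositions along flags}

\begin{theorem}\label{exist}
Let $\Nc$ be a maximal flag. If $\Nc$ is finite or the Boyd indices of $\Ig$ are nontrivial, then $\g=\kg\dotplus\ag\dotplus\n$ and $\qg=\mg\dotplus\ag\dotplus\n$.
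\end{theorem}

\begin{proof}
Let $h\in\pg$. Proposition~\ref{trunc} gives $h=\Uc h+\Dc h+(\Uc h)^*$ with all terms in $\Ig$. In the form type, $\Uc_\Fc$ commutes with $\dagger$ for the cofinal family of finite subnests $\Fc$ that are stable under $P\mapsto P^\circ$. So in both types $\Uc h\in\n$ and $\Dc h\in\pg$. The block of $\Dc h$ at $E_0$ vanishes. Its other blocks are self-adjoint on one-dimensional spaces, hence are real scalars. Thus
$$h=\bigl((\Uc h)^*-\Uc h\bigr)+\Dc h+2\,\Uc h\in\kg+\ag+\n.$$
If $k+a+n=0$ with terms in $\kg,\ag,\n$, then $k\in\mg$. So $\Uc k=\Uc k^*=0$ and $k=\Dc k=-a$, and all three terms vanish. Intersecting with $\qg$ gives the second decomposition.
\end{proof}

\begin{theorem}\label{fail}
Assume that $\Ig\ne\Bg$, that its Boyd indices are trivial, and that $\Nc$ is an infinite flag. Then $\kg+\qg\ne\g$, and $G$ is not contained in $\mathbf K\cdot(\mathbf G\cap\Alg\Nc)$.
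\end{theorem}

\begin{proof}
Choose a strictly monotone sequence of isotropic members $P_j\in\Nc$. Put $\Delta_j=|P_{j+1}-P_j|$ and pick unit vectors $e_j\in\Delta_j\Hc$. Let $z$ be the matrix of Lemma~\ref{bad}, transposed if the sequence is decreasing. Define
$$X=\Pi\Bigl(\sum_{i,j}z_{ij}\theta_{e_i,e_j}\Bigr),\qquad
\gamma=\1-2\sum_{j\text{ odd}}(\Delta_j+\Delta_j^\dagger),$$
omitting $\Delta_j^\dagger$ in the linear type. Then $X$ is a bounded operator with
$$X\in\Alg\Nc,\qquad h:=\Re X\in\pg,\qquad X\notin\Ig,\qquad\gamma X\gamma=-X.$$
The symmetry $\gamma$ commutes with every operator that commutes with $\Nc$.

Suppose that $h=\Re y$ for some $y\in\qg$. Then $X-y$ is skew-adjoint and lies in $\Alg\Nc$, so it commutes with $\Nc$ and with $\gamma$. Hence $2X=y-\gamma y\gamma\in\Ig$, a contradiction. Thus $h\notin\kg+\qg$.

Next let $b=\ee^{tX}$, where $0<t\le1/\|X\|$. We have
$$b^*b-\1=2\int_0^t\ee^{sX^*}h\,\ee^{sX}ds\in\Ig,$$
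and in the form type $b^\dagger=b^{-1}$. So $g=(b^*b)^{1/2}\in\exp\pg\subseteq G$. Suppose that $g=kq$ with $k\in\mathbf K$ and $q\in\mathbf G\cap\Alg\Nc$. As $q$ has countable spectrum, $q^{-1}\in\Alg\Nc$. Since $q^*q=b^*b$, the operator $m=bq^{-1}$ is unitary. Both $m$ and $m^{-1}$ lie in $\Alg\Nc$, so $m$ commutes with $\gamma$. Now $b-m=m(q-\1)\in\Ig$ gives
$$2\sinh(tX)=b-\gamma b\gamma\in\Ig.$$
The function $(\sinh\lambda)/\lambda$ has no zeros for $|\lambda|\le1$, so again $X\in\Ig$, a contradiction.
\end{proof}

\section{Iwasawa complements for ideals of compact operators}

In this section $\Ig\neq\Bg$, and $\sg$ is an Iwasawa complement to $\kg$. We shall use three known theorems.
\begin{itemize}
\item[$\bullet$] (Shulman and Turovskii \cite[Corollary 11.6]{ST00}; see also \cite[Theorem 4.2]{KR09}.) A complex Lie algebra of compact operators on a Banach space of dimension $>1$ has a nontrivial closed invariant subspace if it has a nonzero Engel ideal. A Lie algebra of operators is \emph{Engel} if the adjoint action on it of each of its elements is quasinilpotent. This holds if it is commutative or consists of quasinilpotent operators.
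\item[$\bullet$] (Ringrose; see \cite{Da88}.) A compact operator that leaves a nest invariant and has zero compression to every atom is quasinilpotent.
\item[$\bullet$] (Lomonosov \cite{Lo73}; for real scalars see \cite{Ho81}.) If a unital algebra of operators on a real Banach space has no nontrivial closed invariant real subspace, and $y\neq0$ is compact, then $by$ has the eigenvalue $1$ for some $b$ in the algebra.
\end{itemize}

\subsection*{Construction of an invariant flag}
Let $\Ac$ be the unital real associative algebra generated by $\sg$. Let $\K\Ac$ be the algebra generated by $\Ac$ and $\K$.

\begin{lemma}\label{rad}
For all $x,y\in\sg$ and $b\in\K\Ac$, the operator $b[x,y]$ is quasinilpotent.
\end{lemma}

\begin{proof}
Let $\fg$ be the ideal of finite-rank elements of $\sg$. Every finite subset of $\fg$ lies in a subalgebra $\sg\cap\g(V)$ with $\dim V<\infty$. Such a subalgebra is solvable. Otherwise it would contain a nonzero semisimple subalgebra, hence a nonzero element that is diagonalizable on $V_\C$ with imaginary eigenvalues, contrary to Lemma~\ref{imag}. By Lie's theorem, $[\fg_\C,\fg_\C]$ therefore consists of nilpotent operators.

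Take a maximal chain of closed $\sg_\C$-invariant complex subspaces of $\Hc_\C$. We claim that its atoms are one-dimensional. Let $\pi$ be the irreducible representation of $\sg_\C$ on an atom, and suppose that its dimension is $>1$. The Shulman-Turovskii theorem gives first $\pi([\fg_\C,\fg_\C])=0$ and then $\pi(\fg_\C)=0$. To reach a contradiction it suffices to show that $\pi(\sg_\C)$ is Engel.

Fix $x\in\sg_\C$ and $\varepsilon>0$. The set $\Sigma=\sigma(x)-\sigma(x)$ is countable and compact. It contains the spectrum of $\ad x$ on $\Ig_\C$, as well as that of $\ad\pi(x)$. Choose $\rho\in(2\varepsilon,3\varepsilon)$ such that the circle $|\lambda|=\rho$ misses $\Sigma$. Let $\Theta$ and $\Theta'$ be the Riesz projections of $\ad x$ and $\ad\pi(x)$ for $|\lambda|>\rho$. Since $\C\setminus\Sigma$ is connected, the resolvent of $\ad x$ preserves the closed invariant subspace $\sg_\C$. So $\Theta$ preserves it too, and $\pi\circ\Theta=\Theta'\circ\pi$ on $\sg_\C$.

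Let $R$ be the Riesz projection of $x$ for $|\lambda|>\varepsilon$, which has finite rank. On $(\1-R)\Ig_\C(\1-R)$ the spectral radius of $\ad x$ is at most $2\varepsilon$. Hence $(\1-R)\Theta(y)(\1-R)=0$ for all $y$, so that $\Theta(\sg_\C)\subseteq\fg_\C$. Thus $\Theta'$ vanishes on $\pi(\sg_\C)$, and the spectral radius of $\ad\pi(x)$ there is at most $3\varepsilon$. This proves the claim.

Finally write $b[x,y]=\sum_je_jr_j$ with $e_j\in\K$ and $r_j\in\Ac[x,y]$. Each $r_j$ has zero compression to every atom of our chain. Let $e_j$ act on $\K$ by left multiplication. By Ringrose's theorem, $\sum_je_j\otimes r_j$ is quasinilpotent on $\K\otimes_\R\Hc_\C$. The surjection $e\otimes\xi\mapsto e\xi$ intertwines this operator with $b[x,y]$.
\end{proof}

\begin{lemma}\label{irred}
Let $E$ be an atom of an $\sg$-invariant nest, and put $V=E\Hc$ and $L=E\sg E|_V$. If $L$ has no nontrivial invariant subspace, then $\dim V<\infty$ and $\dim_\R(L+\R\1)\le2$.
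\end{lemma}

\begin{proof}
We may assume $L\neq0$. Lomonosov's lemma applies to the compression of $\K\Ac$ to $V$. Together with Lemma~\ref{rad}, it shows that $L$ is commutative.

Let $0\ne y\in L$. Then $y$ commutes with the compressed algebra, and $by$ has the eigenvalue $1$ for some $b$ in that algebra. So $y$ is not quasinilpotent. Hence some real polynomial in the compact operator $y$ has a nonzero finite-dimensional kernel. This kernel is invariant, so it equals $V$. By Schur's lemma, the commutative unital real algebra generated by $L$ is a field, isomorphic to $\R$ or $\C$.
\end{proof}

\begin{proposition}\label{flag}
The subalgebra $\sg$ leaves some maximal flag invariant.
\end{proposition}

\begin{proof}
A maximal chain of $\sg$-invariant isotropic subspaces generates an $\sg$-invariant flag. If $E\le P_+$ is an atom, then $L=E\sg E$ is irreducible by maximality. Moreover, $\Re L$ contains every self-adjoint finite-rank operator $h$ on $E\Hc$, since $h=E\Pi(h)E$. If $\dim_\K E\Hc\geq2$, these operators span at least three real dimensions. So Lemma~\ref{irred} gives $\dim_\K E\Hc=1$. The remaining atoms other than $E_0$ are the projections $E^\dagger$.

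It remains to consider the form type and to show that $\pg(V)=0$, where $V=E_0\Hc$. Suppose not, and fix a nonzero $h_0\in\pg(V)$ of finite rank. The algebra $L=E_0\sg E_0\subseteq\g(V)$ satisfies $\Re L=\pg(V)$. By maximality it has no nonzero invariant isotropic subspace. From now on we work on $V$.

We first show that $L$ is irreducible. Let $P$ be an $L$-invariant projection. Then $Q=\1-P^\dagger$ is invariant as well. The intersection of their ranges is invariant and isotropic, hence zero. For $h\in\pg(V)$ of finite rank choose $k\in\kg(V)$ with $h+k\in L$. Invariance gives
$$[P,k]=Ph+hP-2PhP,\qquad [Q,k]=Qh+hQ-2QhQ.$$
So $[PQ,k]$ has finite rank. Its trace is zero, because the compact skew-adjoint operator $k$ commutes with finite-rank projections increasing to $\1$. Computing this trace from the above formulas, we get $\Tr(hZ)=0$, where
$$Z=PQ+QP-PQP-QPQ=(P+Q-\1)(P-Q)^2.$$
We have $Z^*=Z=-Z^\dagger$. Taking $h=\Pi(t)$, we obtain $\Tr(tZ)=0$ for all self-adjoint $t\in\Bc(V)$ of finite rank. Hence $Z=0$.

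Now $0=PZP=PQ(\1-P)QP$, so $P$ and $Q$ commute, and therefore $PQ=0$. Applying $\dagger$ gives $(\1-P)(\1-Q)=0$. Thus $Q=\1-P$, which means that $P$ commutes with $J$. It also means that $P$ commutes with $L$, hence with $\pg(V)$.

Suppose that $P\ne0,\1$, and let $u=Pu(\1-P)\in\Bc(V)$ have finite rank. The operator $\Pi(u+u^*)\in\pg(V)$ is off-diagonal with respect to $P$ and commutes with $P$, so it vanishes. Hence $J$ commutes with $u+u^*$, and then with $u$ and $u^*$. These operators generate all the finite-rank operators in $\Bc(V)$. This contradicts $Jh_0J^{-1}=-h_0$, so $L$ is irreducible.

By Lemma~\ref{irred}, $V$ is finite-dimensional. Since $\1\notin\g(V)$, we also get $\dim L\le1$, whence $\pg(V)=\R h_0$. For $k\in\kg(V)$, the element $[k,h_0]\in\pg(V)$ is orthogonal to $h_0$ for the trace form, so it is zero. Thus $h_0$ commutes with $L$, and by irreducibility it is a real scalar. This again contradicts $Jh_0J^{-1}=-h_0$.
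\end{proof}

\subsection*{Description of all complements}

\begin{proof}[Proof of Theorem~\ref{classif}]
Let $\phi$ be as in the statement. Its graph is a closed vector complement to $\kg$ by Theorem~\ref{exist}. The bracket of two elements of the graph lies in $\n$. It also lies in $\Ig^{(0)}$, which contains all products of elements of $\Ig$ with compact operators. So the graph is a subalgebra.

Conversely, let $\sg$ be an Iwasawa complement. By Proposition~\ref{flag} and Theorem~\ref{exist} we have $\sg\subseteq\qg=\mg\dotplus\ag\dotplus\n$ for some maximal flag $\Nc$. So $\sg$ is the graph of a bounded map $\phi\colon\ag\dotplus\n\to\mg$. Let $\Hc_c$ be the orthogonal complement of all the atoms. The elements of $\mg$ are compact and commute with $\Nc$, so they vanish on $\Hc_c$.

The compression of $[y+\phi(y),y'+\phi(y')]$ to an atom equals that of $[\phi(y),\phi(y')]$. It is both quasinilpotent (Lemma~\ref{rad}) and skew-adjoint, hence zero. So $\phi$ has commutative range.

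It remains to show that $\n\cap\Ig^{(0)}\subseteq\sg$. Each $y\in\n\cap\Ig^{(0)}$ is the limit in $\Ig$ of the truncations $\Uc_\Fc y$ (Proposition~\ref{trunc}), and is a multiple of $\Pi(y)$. It therefore suffices to treat the elements
$$y=\Pi(\theta_{u,v})\in\n,\qquad u\in P\Hc,\quad v\in(\1-P)\Hc,\quad P\in\Nc.$$
By linearity and continuity we may assume that each of $u,v$ is nonzero and lies in a single atom or in $\Hc_c$. They cannot lie in the same atom.

Suppose first that $u$ or $v$ lies in an atom $E\ne E_0$. Then $a=\Pi(E)\in\ag$ satisfies $[a,y]=\lambda y$ with $\lambda\in\{\pm1,\pm2\}$. Conjugating $y+\phi(y)$ by $\ee^{t(a+\phi(a))}$ gives
$$\ee^{t\lambda}\ee^{t\phi(a)}y\,\ee^{-t\phi(a)}+\phi(y)\in\sg.$$
Letting $t\lambda\to-\infty$, we get $\phi(y)\in\sg\cap\kg=0$.

Otherwise we may assume $u\in\Hc_c$, since in the form type $\Pi(\theta_{u,v})=-\Pi(\theta_{Jv,Ju})$. The numbers $\|P'u\|$ with $P'\in\Nc$ then fill the interval $[0,\|u\|]$. By approximation we may thus assume that $u\in P'\Hc$ for some $P'<P$ with $(P-P')\Hc_c\neq0$. This space is infinite-dimensional. Choose a unit vector $w$ in it, taking $\K w\perp Ju,Jv$ in the form type. Then $y_1=\Pi(\theta_{u,w})$ and $y_2=\Pi(\theta_{w,v})$ belong to $\n$, and $[y_1,y_2]=y$. Note that $y_1$ is supported on $\Hc_c$, so it commutes with $\mg$.

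If $v\in\Hc_c$, the same is true of $y_2$, and $y=[y_1+\phi(y_1),y_2+\phi(y_2)]\in\sg$. If $v\in E_0\Hc$, the case just settled gives $y_1\in\sg$, and then $y=[y_1,y_2+\phi(y_2)]\in\sg$.
\end{proof}

\section{Iwasawa complements for the ideal of all bounded operators}

In this section $\Ig=\Bg$, and $\sg$ is again an Iwasawa complement to $\kg$. For a polynomial $f(t)=\sum e_mt^m$ with coefficients in $\K$, write $f(x)=\sum e_mx^m$ and $\bar f(t)=\sum\bar e_mt^m$. If $f\neq0$, then $\bar ff$ is a nonzero real polynomial.

\begin{lemma}\label{chain}
There is an integer $r$ with the following property: for no $x\in\sg$ and $\xi\in\Hc$ do the vectors $\xi,x\xi,\dots,x^r\xi$ form a $\K$-basis of an isotropic subspace. Consequently, the restriction of $x\in\sg$ to any $x$-invariant isotropic subspace is annihilated by a nonzero real polynomial of degree at most $2r$.
\end{lemma}

\begin{proof}
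With Notation~\ref{tau} and the constant $C$ of \eqref{star}, choose $m$ such that $\tau_m>C/2$, and put $r=2m-1$. Suppose that the vectors $\xi_j=x^j\xi$, $0\le j\le r$, form a basis of an isotropic subspace $W$.

Let $\Omega$ be the set of all $y\in\g$ such that $\|gyg^{-1}\|\le C\|\Re(gyg^{-1})\|$ for all $g\in\mathbf G$. This is a closed $\mathbf G$-invariant cone containing $x$. Every invertible $u\in\Bc(W)$ extends to an element of $\mathbf G$. In the form type, this element acts as $(u^{-1})^\dagger$ on $JW$ and as the identity on $(W+JW)^\perp$. After a conjugation we may thus assume that $x\in\Omega$ and that the $\xi_j$ are orthonormal over $\K$.

Put $a=\Pi\bigl(\sum_j(j-r)\theta_{\xi_j,\xi_j}\bigr)\in\pg$. Let $x_{\mu\nu}$ be the block of $x$ from the $\nu$-eigenspace of $a$ to its $\mu$-eigenspace. If $\nu<0$, then $x_{\mu\nu}=0$ unless $\mu=\nu+1$, because $x\xi_j=\xi_{j+1}$. If $\mu>0$, which occurs only in the form type, the same holds because $x_{\mu\nu}^\dagger=-x_{-\nu,-\mu}$. For all other blocks we have $\mu-\nu\le0$. Hence
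$$\lim_{t\to\infty}\ee^{-t}\ee^{ta}x\,\ee^{-ta}=\Pi(n_0),\qquad
\text{where }n_0=\sum_{j<r}\theta_{\xi_{j+1},\xi_j}.$$
So $\Omega$ contains $\Pi(n)$ for every $n$ in the closure of the similarity orbit of the Jordan block $n_0$ in $\Bc(W)$. This closure includes all strictly upper triangular real matrices of size $2m$. For $B\in M_m(\R)$ we therefore get
$$\|TB\|\le\|z(B)\|\le C\|\Re z(B)\|=\tfrac C2\|B\|,$$
contrary to the choice of $m$.

It follows that each vector of an $x$-invariant isotropic subspace is annihilated by some $\bar ff(x)$ with $f\neq0$ and $\deg f\le r$. A real minimal polynomial of largest degree among these vectors annihilates the whole subspace.
\end{proof}

\begin{lemma}\label{defin}
In the form type, the set $\sigma(x)\setminus\ie\R$ is finite for every $x\in\sg$, and every quasinilpotent $x\in\sg$ is nilpotent.
\end{lemma}

\begin{proof}
Let $\Tc$ be the real vector space of polynomials $f$ over $\K$ of degree at most $4r+1$ for which $Jf(x)$ is self-adjoint. Consider the quadratic map
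$$F\colon\Hc\to\Tc^*,\qquad F(\xi)(f)=(Jf(x)\xi\mid\xi).$$
Suppose that $F$ has a regular zero $\xi$. Since $x^*J=-Jx$ and $J$ normalizes $\K$, the adjoint of any $Jf(x)$ has the form $Jf'(x)$ with $\deg f'=\deg f$. So $(Jf(x)\xi\mid\xi)=0$ for every $f$ of degree at most $4r+1$. Hence $\xi,\dots,x^r\xi$ span an isotropic subspace.

By Lemma~\ref{chain} we then have $f_0(x)\xi=0$ for a nonzero real polynomial $f_0$ of degree at most $2r$. One of $f_0(t)f_0(-t)$ and $tf_0(t)f_0(-t)$ belongs to $\Tc$, according to the sign of $J^2$. The differential of $F$ at $\xi$ vanishes on this element of $\Tc$, which contradicts regularity.

By Lemma~\ref{quadr} there is thus a nonzero $f\in\Tc$ such that $H=Jf(x)$ has finite negative index. We pass to $\Hc_\C$ and put $y=\ie x$, so that $Hy=y^*H$. We use Krein's lemma \cite{Kr98}: if $M\ge0$ and $Mw=w^*M$ for bounded operators $M,w$, then $(Mw\eta\mid w\eta)\le\varrho(w)^2(M\eta\mid\eta)$, where $\varrho$ denotes the spectral radius.

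Write $H=U|H|$ with a symmetry $U$ commuting with $H$. Then $|H|UyUy=y^*|H|y$. Krein's lemma for $w=UyUy$ shows that $y$ is bounded for the seminorm $(|H|\eta\mid\eta)^{1/2}$. So $y$ induces a bounded self-adjoint operator on the Pontryagin space obtained by completion. Such an operator is definitizable (see \cite{La82}). More precisely, there is a nonzero complex polynomial $q$ with
$$M:=q(y)^*Hq(y)=H\bar q(y)q(y)\ge0.$$
We have $My=y^*M$, and $\bar f(x)J^{-1}M=p(y)$ for a nonzero complex polynomial $p$.

Let $\lambda\notin\R$ be a boundary point of $\sigma(y)$, and choose unit vectors $\eta_n$ with $(y-\lambda)\eta_n\to0$. Then $(\lambda-\bar\lambda)(M\eta_n\mid\eta_n)\to0$. So $M\eta_n\to0$, whence $p(\lambda)=0$. Thus $\sigma(y)$ has finitely many nonreal boundary points, and therefore finitely many nonreal points.

If $y$ is quasinilpotent, Krein's lemma gives $My=0$. So $p(y)y=0$, and $y$ is nilpotent.
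\end{proof}

\begin{lemma}\label{hyp}
In the form type, if $\pg\ne0$ then $\sigma(x)\not\subseteq\ie\R$ for some $x\in\sg$.
\end{lemma}

\begin{proof}
Otherwise all elements of $\sg$ are nilpotent, by Lemmas \ref{imag} and~\ref{defin}. By Baire's theorem an identity $x^n=0$ holds on an open subset of $\sg$, hence on all of $\sg$. So $(\ad x)^{2n-1}=0$ for all $x\in\sg$. By Zelmanov's theorem \cite{Ze88}, a Lie algebra of characteristic zero satisfying such an identity is nilpotent. Hence $\sg$ has a nonzero central element $c$.

Choose $m\geq1$ with $c^m\ne0=c^{m+1}$. The projection $P$ onto the closed range of $c^m$ is nonzero, $\sg$-invariant and isotropic. The element of $\sg$ with real part $\Pi(P)$ acts on $P\Hc$ as $\1$ plus a skew-adjoint operator. It is therefore not nilpotent, a contradiction.
\end{proof}

\begin{theorem}\label{bounded}
If $\Ig=\Bg$ and $\kg$ has an Iwasawa complement, then the real rank is finite.
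\end{theorem}

\begin{proof}
For $h\in\pg$, let $y(h)$ be the element of $\sg$ with real part $h$. We first note that
\begin{itemize}
\item[$(*)$] no infinite-dimensional isotropic subspace $W$ is invariant under $y(\Pi(h))$ for all self-adjoint $h\in\Bc(W)$.
\end{itemize}
Indeed, take $h$ compact, positive and injective on $W$. By Lemma~\ref{chain}, $y(\Pi(h))|_W$ is algebraic, so it has an infinite-dimensional eigenspace in $W_\C$. On this eigenspace $(h\eta\mid\eta)$ is a constant multiple of $\|\eta\|^2$, which is impossible. Taking $W=\Hc$ settles the linear type.

Consider the form type. For $x\in\sg$, let $R_\rho$ be the Riesz projection of $x$ for $\sigma(x)\cap(\rho+\ie\R)$, where $\rho\in\R$. By Lemma~\ref{defin} only finitely many of these idempotents are nonzero. They belong to $\Bc(\Hc)$ and satisfy $R_\rho^\dagger=R_{-\rho}$. So the range of $\sum_{\rho>0}R_\rho$ is isotropic. By Lemma~\ref{chain}, the number $\nu(x)$ of $\rho>0$ with $R_\rho\neq0$ is at most $2r$. Fix $x\in\sg$ with $\nu(x)$ maximal.

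Apply Lemma~\ref{mean} to the finite group $\Gamma=\{\sum\pm R_\rho\}$, with $\omega=1$ and $b=\sum_{\gamma\in\Gamma}\gamma^*\gamma$. After replacing $\sg$ by a conjugate (Lemma~\ref{transv}), we may assume that the $R_\rho$ are orthogonal projections.

The spectrum of $\ad x$ lies in a finite union of compact vertical segments, whose complement is connected. Its Riesz projection for the segment on $\ie\R$ is $y\mapsto\sum R_\rho yR_\rho$, and so this map preserves $\sg$. It also commutes with $\Re$. Therefore $y(h)$ commutes with all the $R_\rho$ whenever $h$ does. By $(*)$, each $R_\rho$ with $\rho\ne0$ has finite rank. It remains to show that $\pg(V)=0$ for $V=R_0\Hc$, since then every isotropic subspace has dimension at most $\operatorname{codim}V$.

The elements $y(h)$ with $h\in\pg(V)$ are exactly the elements of $\sg$ that commute with all the $R_\rho$ and are skew-adjoint on $V^\perp$. So they form a subalgebra, and their restrictions to $V$ form an Iwasawa complement in $\g(V)$. Suppose that $\pg(V)\ne0$. By Lemmas \ref{hyp} and~\ref{defin}, some $y(h)|_V$ has an isolated spectral point $\lambda$ with positive real part. Put
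$$x_\varepsilon=y\Bigl(h+\varepsilon\sum_\rho\rho R_\rho\Bigr).$$
For $\rho\neq0$, the spectrum of $x_\varepsilon$ on $R_\rho\Hc$ lies on $\varepsilon\rho+\ie\R$. For small $\varepsilon>0$, its spectrum on $V$ contains a point close to $\lambda$. Hence $\nu(x_\varepsilon)>\nu(x)$, a contradiction.
\end{proof}

\section{The existence criterion and covering groups}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{exist} and Proposition~\ref{global} give (iv)$\Rightarrow$(iii), and (iii) clearly implies (ii) and (v). An algebraic direct sum of finitely many closed subspaces that fills a Banach space is topological. So under (ii) the subalgebra $\ag\dotplus\n$ is closed, and (i) holds.

Assume (i). If $\Ig=\Bg$, then (iv) follows from Theorem~\ref{bounded}. If $\Ig\ne\Bg$, Proposition~\ref{flag} gives a maximal flag with $\kg+\qg=\g$. By Theorem~\ref{fail}, either this flag is finite or the Boyd indices are nontrivial, so (iv) holds. The same theorem gives (v)$\Rightarrow$(iv) for $\Ig\neq\Bg$.
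\end{proof}

\begin{corollary}
Assume {\rm(iv)}, fix a maximal flag, and let $e\colon\widetilde G\to G$ be a connected covering group. Put $\widetilde K=e^{-1}(K)$, and let $\widetilde A$, $\widetilde N$ be the connected subgroups of $\widetilde G$ corresponding to $\ag$, $\n$. Then the multiplication map $\widetilde K\times\widetilde A\times\widetilde N\to\widetilde G$ is a diffeomorphism. The groups $\widetilde A$ and $\widetilde N$ are simply connected, and $\widetilde A$ normalizes $\widetilde N$.
\end{corollary}

\begin{proof}
Since $\widetilde K\backslash\widetilde G=K\backslash G$, Proposition~\ref{global} applies.
\end{proof}

\appendix
\section{Auxiliary facts on norm ideals and quadratic maps}\label{App}

For a norm ideal $\Ig$ put
$$\delta_n=\sup_{x\ne0}\frac{\|x^{\oplus n}\|_\Ig}{\|x\|_\Ig},\qquad
\delta_{1/n}=\sup_{x\ne0}\frac{\|x\|_\Ig}{\|x^{\oplus n}\|_\Ig}.$$
These are the norms of the dilation operators that define the Boyd indices $p_\Ig\le q_\Ig$. Both sequences are monotone and submultiplicative. The indices are \emph{nontrivial}, that is, $1<p_\Ig\le q_\Ig<\infty$, if and only if $\delta_n<n$ and $\delta_{1/m}<1$ for some $n,m$. They are trivial for $\Sg_1$, $\Sg_\infty$ and $\Bg$.

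Let $\Nc$ be a nest and $\Fc=\{0=P_0<\dots<P_n=\1\}$ a finite subnest. Put
$$\Uc_\Fc x=\sum_iP_{i-1}x(P_i-P_{i-1}),\qquad \Dc x=\sum_{E\text{ atom of }\Nc}ExE.$$
By Matsaev's theorem (see \cite{GK70}, \cite{Er78}), the maps $\Uc_\Fc$ are uniformly bounded on $\Sg_p$ for $1<p<\infty$, and they converge pointwise there as $\Fc$ is refined. Their limit $\Uc$ satisfies
\begin{equation}\label{dec}
x=\Uc x+\Dc x+(\Uc x^*)^*,\qquad \Uc x\in\Alg\Nc,\qquad\Dc\,\Uc x=0.
\end{equation}
The following proposition is obtained by Boyd's interpolation argument \cite{Bo69}. We include the proof because $\Ig$ need not be separable.

\begin{proposition}\label{trunc}
If $\Nc$ is finite or the Boyd indices of $\Ig$ are nontrivial, then $\Uc$ and $\Dc$ are bounded on $\Ig\cap\Bc(\Hc)$ and \eqref{dec} holds there. For $x\in\Ig^{(0)}$ we have $\Uc_\Fc x\to\Uc x$ in $\Ig$.
\end{proposition}

\begin{proof}
The case of a finite nest is clear. Otherwise choose $1<p<q<\infty$ such that
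$$\sum_k2^{-k/p}\delta_{2^k}<\infty,\qquad\sum_k2^{k/q}\delta_{2^{-k}}<\infty.$$
Let $s_n=s_n(x)$ be the singular numbers of $x$. The estimates $\|x\|_\Ig\le c\sum_k\delta_{2^k}s_{2^k}$ and $s_n\le\delta_{1/n}\|x\|_\Ig$ give continuous inclusions $\Sg_p\subseteq\Ig\subseteq\Sg_q$.

Let $\Lambda$ be $\Uc$ or any $\Uc_\Fc$. Split $x\in\Ig$ after its first $n$ singular numbers, and use the bounds for $\Lambda$ on $\Sg_p$ and $\Sg_q$. This gives
\begin{align*}
s_{2n-1}(\Lambda x)&\le c\Bigl(\frac1n\sum_{j\le n}s_j^p\Bigr)^{1/p}+c\Bigl(\frac1n\sum_{j>n}s_j^q\Bigr)^{1/q}\\
&\le c\sum_{k\ge1}2^{-k/p}s_{\lceil n/2^k\rceil}+c\sum_{k\ge0}2^{k/q}s_{2^kn}.
\end{align*}
As diagonal operators, the sequences $(s_{\lceil n/2^k\rceil})_n$ and $(s_{2^kn})_n$ have norms at most $\delta_{2^k}\|x\|_\Ig$ and $\delta_{2^{-k}}\|x\|_\Ig$. So both series converge in $\Ig$, and the maps $\Lambda$ are uniformly bounded on $\Ig$. By \eqref{dec}, $\Dc$ is bounded too. The last assertion holds for finite-rank $x$ because $\Sg_p\subseteq\Ig$, and it extends to $\Ig^{(0)}$ by density.
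\end{proof}

\begin{notation}\label{tau}
For $B\in M_n(\R)$, let $TB$ be its upper triangular part, including the diagonal. Let $\tau_n$ be the norm of $T$ with respect to the operator norm. By duality, $\tau_n$ is also its norm with respect to the trace norm. It is well known that $\tau_n\to\infty$ (see \cite[Example 4.1]{Da88}).

Let $z(B)$ be the strictly upper triangular part of the symmetric $2n\times2n$ matrix that has the entry $B_{ij}$ in positions $(2i-1,2j)$ and $(2j,2i-1)$ and zeros elsewhere. Then $z(B)+z(B)^*$ has the same singular numbers as $B\oplus B$. Moreover, $TB$ is a submatrix of $z(B)$.
\end{notation}

\begin{lemma}\label{bad}
Let $\Ig\ne\Bg$ have trivial Boyd indices. Then there is a bounded strictly upper triangular real matrix $z=(z_{ij})_{i,j\ge1}$ such that $z_{ij}=0$ whenever $i-j$ is even, $z+z^*\in\Ig$, and $z\notin\Ig$.
\end{lemma}

\begin{proof}
For a diagonal operator $c\in\Ig$ and $B\in M_n(\R)$ we have
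$$\max\Bigl\{\|B\|\,\|c\|_\Ig,\ \frac{\|B\|_1}n\|c^{\oplus n}\|_\Ig\Bigr\}
\le\|c\otimes B\|_\Ig\le
\min\bigl\{\|B\|\,\|c^{\oplus n}\|_\Ig,\ \|B\|_1\|c\|_\Ig\bigr\}.$$
To see this, replace $B$ by the diagonal matrix of its singular numbers. For the second lower bound, average over the cyclic permutations of the diagonal.

Suppose that $\|c\otimes TB\|_\Ig\le C\|c\otimes B\|_\Ig$ for all $c$, $n$ and $B$. The above inequalities then give $\delta_{1/n}\le C/\tau_n$ and $\delta_n\le Cn/\tau_n$, so the indices would be nontrivial. Hence there are nonzero operators $y_k=c_k\otimes z(B_k)$ with $\|y_k\|_\Ig\ge4^k\|y_k+y_k^*\|_\Ig$. Normalize them so that
$$\max\{\|y_k\|,\ 2^k\|y_k+y_k^*\|_\Ig\}=1.$$
Then for each $k$ we have $\|y_k\|=1$ or $\|y_k\|_\Ig\ge2^k$.

The operator $z=\bigoplus_ky_k$ is bounded, and $z+z^*\in\Ig$. If $z$ belonged to $\Ig$, then $\|y_k\|_\Ig$ would be bounded, and $\|y_k\|\to0$ by compactness. This is impossible. Finally, $z$ is a direct sum of countably many blocks of the form $z(B)$. Arranging them in a sequence gives the required matrix.
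\end{proof}

The last lemma is a version of the lemma on regular zeros in \cite[Chapter 20]{AS04}.

\begin{lemma}\label{quadr}
Let $F$ be a continuous quadratic map from a real Hilbert space to $\R^d$. Assume that $\langle\lambda,F\rangle$ has infinite negative index for every $\lambda\ne0$. Then $F$ has a zero at which its differential is surjective.
\end{lemma}

\begin{proof}
We first show that $F$ has dense range. By compactness of the unit sphere of $\R^d$, there are a finite-dimensional subspace $V$ and $\delta>0$ with the following property: for each $\lambda$ we have $\langle\lambda,F(\eta)\rangle\le-\delta|\lambda|\,\|\eta\|^2$ on some $(d+1)$-dimensional subspace of $V$.

Given $c\in\R^d$ and $\varepsilon>0$, let $\xi$ minimize $|F(\xi)-c|^2+\varepsilon\|\xi\|^2$ on $V$, and put $\lambda=F(\xi)-c$. Then $2\langle\lambda,F(\eta)\rangle+\varepsilon\|\eta\|^2\ge0$ for all $\eta\in V\cap\ker dF_\xi$. This subspace has codimension at most $d$ in $V$. Hence $|\lambda|\le\varepsilon/(2\delta)$, which proves density.

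The hypothesis passes to closed subspaces of finite codimension. So we can choose successively $\xi_0,\dots,\xi_d$, mutually orthogonal for all the components of $F$, such that the points $F(\xi_j)$ span a simplex with $0$ in its interior. Write $\sum_jt_jF(\xi_j)=0$ with $t_j>0$. Then $\xi=\sum_j\sqrt{t_j}\,\xi_j$ is a zero of $F$, and the vectors $dF_\xi(\xi_j)=2\sqrt{t_j}F(\xi_j)$ span $\R^d$.
\end{proof}

\end{document}
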